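\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}

\title{A theta correspondence for curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the theta correspondence between \(Sp_{2n}\) and \(SO_{2n+2}\) in the analytic Langlands program over \(p\)-adic fields. Its kernel is locally integrable on the whole moduli stack, and it intertwines the Hecke operators as predicted by functoriality for \(SO_{2n+1}\subseteq SO_{2n+2}\).
\end{abstract}

\maketitle

\section{Introduction}
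In \cite{BK06,EFK23}, Hecke operators were introduced on half-densities on the moduli space of \(G\)-bundles on a curve over a local field \(F\). Their joint spectrum is the subject of the analytic Langlands program. For \(F=\bC\), it is expected to consist of the opers with real monodromy. This predicts a transfer of eigenvalues along every embedding of dual groups that preserves principal nilpotent elements; see \cite{EFK23,EFK24}. For non-archimedean \(F\), describing the spectrum through the dual group is an open problem \cite[Section 1.2]{BK22}, so there are no parameters from which such a transfer could be read off.

For automorphic forms, functoriality between symplectic and orthogonal groups is realized by theta series \cite{Wei64,Ral82}. The sheaf-theoretic version of this fact is due to Lysenko \cite{Lys06,Lys11}. For \(F=\bC\), inverse determinants attached to symplectic representations were proposed on physical grounds as states and integral kernels of the analytic theory; see \cite{GW21}, which builds on \cite{Gai16}.

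The non-archimedean results known to us concern a single group. They include commutativity \cite{BKPW23} and, for \(PGL_2\), square integrability and compactness \cite{KP26,Com26}. A theta kernel meets two difficulties in this setting. It has poles of unbounded order along unstable bundles, so it is not evidently a distribution. Moreover, the Hecke operators are integrals over non-compact orbits which cross these poles.

In this work, we resolve both difficulties for \((SO_{2n+2},Sp_{2n})\), in every rank and every genus greater than one.

\subsection*{Results}
Let \(F\) be a finite extension of \(\mathbb Q_p\), and let \(X\) be a smooth projective geometrically connected curve of genus \(g>1\) over \(F\). We assume that \(X\) has a rational point and a theta characteristic defined over \(F\). Let \(\mathcal B\) be the stack of \(SO_{2n+2}\)-bundles \(V\) on \(X\), where \(n\geqslant1\). Let \(\mathcal B'\cong\Bun_{Sp_{2n}}\) be the stack of rank \(2n\) bundles \(W\) with a symplectic form valued in the canonical bundle \(K\).

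The determinant \(\theta\) of \(R\Gamma(X,V\otimes W)\) is an anticanonical section on \(\mathcal B\times\mathcal B'\), up to a torsion line bundle. If \(V\) is generically split and \(\theta(V,W)\neq0\), we define a Witt class \(w(V,W)\) and put
\[
\Theta(V,W)=\gamma(w(V,W))\,|\theta(V,W)|^{-1/2},
\]
where \(\gamma\) is the Weil index. We show that this half-density is locally integrable on the entire stack; see Theorem \ref{thm:int}. It therefore maps Schwartz half-densities on \(\mathcal B'\) to locally integrable half-densities on \(\mathcal B\).

For a dominant coweight \(\lambda=(a_1,\dots,a_{n+1})\) of \(SO_{2n+2}\), write \(\lambda'=(a_1,\dots,a_n)\). This is the restriction of weights along \(SO_{2n+1}\subseteq SO_{2n+2}\). Our main result is the identity
\begin{equation}\label{eq:main}
H_\lambda(x)\,\Theta=c_\lambda\,H'_{\lambda'}(x)\,\Theta
\end{equation}
for all \(\lambda\) and all \(x\in X(F)\); see Theorem \ref{thm:hecke}. Here, \(H\) and \(H'\) are the Hecke operators in \(V\) and \(W\) respectively, and \(c_\lambda>0\) is a normalizing constant independent of \(x\).

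Consequently, the lift of a Hecke eigenvector has the eigenvalues predicted by functoriality; see Corollary \ref{cor}. We describe the kernel of the lift by the vanishing of explicit periods. We also prove that the lift has infinite rank and annihilates no non-zero non-negative Schwartz half-density; see Theorem \ref{thm:lift}. We do not prove that every eigenvector has a non-zero lift, nor that lifts are square integrable.

\subsection*{Structure}
Section \ref{sec:prelim} recalls half-densities, Hecke operators and Maslov indices. The kernel is constructed and shown to be integrable in Section \ref{sec:kernel}. Section \ref{sec:hecke} proves \eqref{eq:main}, and Section \ref{sec:lift} treats the resulting lift. Appendix \ref{app} lists our notation.

\section{Half-densities, Hecke operators, and Maslov indices}\label{sec:prelim}

\subsection{Determinant lines}\label{sec:det}
Write \(\mathcal D(E)=\det R\Gamma(X,E)\). If \(\chi(E)=0\), the line \(\mathcal D(E)^{-1}\) has a canonical element \(\theta(E)\), which is non-zero precisely when \(H^0(E)=0\). For a semisimple group \(G\), the canonical bundle of \(\Bun_G\) is \(\omega=\mathcal D(\operatorname{ad})\).

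We use two facts from \cite{BH10}, which hold on each geometric component of \(\Bun_G\). Regular functions are constant, and representations with the same trace form have the same determinant line bundle up to torsion. By Hilbert 90, the resulting isomorphisms can be chosen over \(F\) on components defined over \(F\).

The Killing forms of \(\mathfrak{so}_{2n+2}\) and \(\mathfrak{sp}_{2n}\) are \(2n\tr_V\) and \((2n+2)\tr_W\). Hence, up to torsion,
\begin{equation}\label{eq:level}
\mathcal D(V\otimes W)\cong\omega_{\mathcal B}\boxtimes\omega_{\mathcal B'}\quad\text{and}\quad \mathcal D(\mathfrak{sp}(W))\cong\mathcal D(W)^{2n+2}.
\end{equation}
The absolute value of the first isomorphism is unique up to a positive constant on each of the two components of \(\mathcal B\times\mathcal B'\). The ratio of these constants is fixed in Section \ref{sec:const}.

\subsection{Half-densities}
A \emph{chart} is a smooth morphism \(Y\to\Bun_G\) from a variety. A \emph{locally integrable half-density} is a section of \(|\omega|^{1/2}\) whose pull-back to \(Y(F)\) is locally integrable for every chart. Sections that agree almost everywhere on all charts are identified.

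An element of the Schwartz space \(\mathcal S(\Bun_G)\) of \cite[Section 2]{BK22} is represented by a locally constant, compactly supported section of \(|\omega|^{1/2}\otimes|\omega_{Y/\Bun_G}|\) on a chart. Integration over \(Y(F)\) pairs it with locally integrable half-densities.

\subsection{Hecke operators}\label{sec:heckedef}
Fix \(x\in X(F)\), a local coordinate \(t\) at \(x\), and a dominant coweight \(\lambda\). The modifications \(E'\) of type \(\lambda\) at \(x\) of a \(G\)-bundle \(E\) form a copy of the orbit \(\Gr^\lambda\) in the affine Grassmannian, twisted by \(E\). We use the following results; see \cite{BK06} and \cite[Section 5]{BK22}.
\begin{itemize}
\item There is an isomorphism \(\omega_{E'}\otimes\omega_E^{-1}\cong\omega_{\Gr^\lambda}^{2}\). It is algebraic in \((x,t)\) and depends only on the restrictions of \(E,E'\) to the formal disc at \(x\).
\item This isomorphism acquires no poles on a resolution of the closure of \(\Gr^\lambda\).
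\item The operators \((H_\lambda(x)u)(E)=\int_{\Gr^\lambda(F)}u(E')\) satisfy \(H_\lambda H_\mu=H_{\lambda+\mu}\).
\end{itemize}
Choose the resolution to be equivariant. Both projections of the resolved correspondence to \(\Bun_G\) are then smooth and proper. Hence, for locally integrable \(u\), Fubini's theorem shows that \(H_\lambda(x)u\) converges absolutely almost everywhere and is locally integrable. This action is adjoint to the action of \(H_{-w_0\lambda}(x)\) on \(\mathcal S(\Bun_G)\).

\subsection{Quadratic forms}
\subsubsection{Gauss integrals}
Fix a non-trivial character \(\psi\) of \(F\) and the self-dual Haar measure. For a non-degenerate quadratic form \(q\) on an \(F\)-vector space \(A\), we have by \cite{Wei64}
\begin{equation}\label{eq:gauss}
\mathcal G(q)\coloneqq\lim_{A_0}\int_{A_0}\psi(q(a)/2)\,da=\gamma(q)\,|\det q|^{-1/2}\in|\det A|.
\end{equation}
Here, \(A_0\) runs through lattices exhausting \(A\), and \(\gamma\) is a character of the Witt group. Each of these integrals is bounded in absolute value by \(|\det q|^{-1/2}\). Indeed, its squared absolute value is at most \(\vol(A_0)\vol(A_0\cap A_0^\vee)\), where \(A_0^\vee\) is the dual lattice with respect to \(\psi\) and \(q\).

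\subsubsection{The Maslov index}\label{sec:maslov}
For Lagrangians \(L_1,L_2,L_3\) in a symplectic space, let \(\tau(L_1,L_2,L_3)\) be the Witt class of the form \(\langle l_1,l_2\rangle\) on
\[
\{(l_1,l_2,l_3)\in L_1\oplus L_2\oplus L_3\mid l_1+l_2+l_3=0\},
\]
taken modulo its radical. It is an alternating cocycle; see \cite{LV80,Tho06}.

A decomposition of the symplectic space into Lagrangians \(P\oplus P'\) \emph{splits} \(L\) if \(L=(L\cap P)\oplus(L\cap P')\). If one decomposition splits all three \(L_i\), then \(\tau=0\), since the space above is the direct sum of two isotropic subspaces.

\section{The theta kernel}\label{sec:kernel}

\subsection{Construction}
\subsubsection{Generically split bundles}\label{sec:split}
We call \(V\) \emph{generically split} if it has a Lagrangian subbundle \(U\) over \(F\). This depends only on the generic fibre of \(V\), so it is preserved by Hecke modifications.

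It is also an open and closed condition on charts. To see this, choose a closed point at which \(V\) is split. Finitely many nilpotent elements of the loop algebra at this point span \(H^1(\mathfrak{so}(V))\). Regluing by their exponentials gives a chart through \(V\) on whose \(F\)-points the generic fibre is constant.

We may choose \(U\) with \(\mu_{\max}(U)\) arbitrarily negative. Indeed, let \(D\) be a divisor. We can successively choose points \(y_i\) at which \(V\) is split, and Lagrangians \(U_i\subseteq V_{y_i}\) of a fixed family, such that no non-zero section of \(V(D)\) lies in every \(U_i\). Weak approximation on the split Lagrangian Grassmannian over \(F(X)\) gives \(U\) with these fibres. Then \(H^0(U(D))=0\), so \(\mu_{\max}(U)\leqslant g-1-\deg D\). Over \(\bC\), the same argument applies to every \(V\).

\subsubsection{The Witt class}\label{sec:witt}
Let \(V\) be generically split, put \(M=V\otimes W\), and assume \(H^0(M)=0\). Choose a bundle \(M^+\supseteq M\) of the same rank, and let \(M^-\subseteq M\) be its dual for the \(K\)-valued symplectic form. Let \(N^\pm\subseteq M^\pm\) be the subbundles generically equal to \(U\otimes W\). We take \(M^+\) so large that \(H^1(N^+)=0\).

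The sum of residues makes \(H^0(M^+/M^-)\) a symplectic space. It contains the Lagrangians
\[
\Gamma=H^0(M^+),\qquad L=H^0(M/M^-),\qquad N=H^0(N^+/N^-).
\]
We define \(w(V,W)=\tau(\Gamma,L,N)\).

The first entry of a triple defining this index is an arbitrary element of \(H^0(M+N^+)\). This space surjects onto \(A\coloneqq H^0(U^*\otimes W)\). The residue formula for Serre duality shows that the Maslov form is the pull-back of
\begin{equation}\label{eq:qU}
q_U(s)=\pm\langle\delta s,s\rangle,\qquad \delta\colon A\longrightarrow H^1(U\otimes W)=A^*,
\end{equation}
with a universal sign. Here, \(\delta\) is the connecting map. In particular, \(w(V,W)=[q_U]\) is independent of \(M^+\).

\subsubsection{Independence of \(U\)}
Let \(U_1,U_2\) be Lagrangian subbundles. Choose a hyperbolic basis of the generic fibre of \(V\) in which both are coordinate subspaces. Take \(M^+=V^+\otimes W\), where \(V^+\supseteq V\) is a direct sum of line bundles of large degree along this basis.

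The decomposition defined by \(U_1\) and its coordinate complement splits \(\Gamma,N_1,N_2\). A Lagrangian decomposition of \(W\) near the support of \(M^+/M^-\) splits \(L,N_1,N_2\). Hence \(\tau(\Gamma,N_1,N_2)=0=\tau(L,N_1,N_2)\), and the cocycle identity gives \(\tau(\Gamma,L,N_1)=\tau(\Gamma,L,N_2)\).

\subsubsection{Definition}
Using \eqref{eq:level}, we define the half-density
\[
\Theta(V,W)=\gamma(w(V,W))\,|\theta(V\otimes W)|^{-1/2}
\]
if \(V\) is generically split and \(H^0(V\otimes W)=0\). We put \(\Theta(V,W)=0\) otherwise.

\subsubsection{Schr\"odinger charts}\label{sec:charts}
Let \(Y'\) be a chart of \(\mathcal B'\), and let \(Y\) be a chart of the stack of rank \(n+1\) bundles \(U\). Assume that \(\mu_{\max}(U)\) is so negative on \(Y\) that, on \(Y\times Y'\),
\begin{equation}\label{eq:neg}
H^1(U^*\otimes W)=H^1(\Lambda^2U^*)=H^0(\Lambda^2U)=0,\qquad \mu_{\min}(U^*)>g-1.
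\end{equation}
A class \(e\in H^1(\Lambda^2U)\) defines an orthogonal extension \(V\) of \(U^*\) by \(U\). The triples \((U,W,e)\) form a chart of \(\mathcal B\times\mathcal B'\). By Section \ref{sec:split}, such charts cover all pairs with \(V\) generically split.

On this chart, \(\delta\) computes \(R\Gamma(V\otimes W)\) and is the cup product with \(e\). Therefore,
\begin{equation}\label{eq:schr}
\theta=\det q_U,\qquad \Theta=\mathcal G(q_U),\qquad q_U(s)/2=\langle e,\beta(s)\rangle.
\end{equation}
Here, \(\beta(s)\in H^0(\Lambda^2U^*\otimes K)\) is a fixed non-zero multiple of the pull-back of the symplectic form along \(s\colon U\to W\). This is the analog of the Schr\"odinger model of the theta sheaf in \cite{Lys06}.

\subsection{Theorem (Integrability)}\label{thm:int}
\emph{On every chart of \(\mathcal B\times\mathcal B'\), the section \(\theta\) is generically non-zero and its log canonical threshold is greater than \(1/2\). In particular, \(\Theta\) is locally integrable.}

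\subsection{Proof of Theorem \ref{thm:int}}
The second assertion follows from the first by a log resolution. The first is geometric, so we may work over \(\bC\) in this proof.

\subsubsection{Reduction to a valuative estimate}
Consider a Schr\"odinger chart. We may take \(Y\) and \(Y'\) to be irreducible and \'etale over the stacks of bundles framed along a large effective divisor \(D\). Let \(Z\) and \(Z'\) be the total spaces of \(A\) and \(H^0(\Lambda^2U^*\otimes K)\) over \(Y\times Y'\). After shrinking the base, these bundles are trivial and \(Z\) has a nowhere vanishing product volume form \(\Omega\).

Extend \(\beta\colon Z\to Z'\) to a proper morphism \(\overline Z\to Z'\) with \(\overline Z\) smooth. We will prove:
\begin{equation}\label{eq:claim}
\Omega\text{ has no poles on }\overline Z.
\end{equation}
Assume this for the moment. Over a compact subset of \(Y\times Y'\), the set \(\{\|\beta\|\leqslant1\}\) then has finite volume. By homogeneity, \(\exp(-c\|\beta\|^2)\) is integrable there for all \(c>0\).

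If \(\sigma_i\) are the singular values of \(q_U\), then
\[
\int_A\exp\big(-\epsilon\|s\|^2+\sqrt{-1}\operatorname{Re}q_U(s)\big)\,ds=\mathrm{const}\cdot\prod_i(\epsilon^2+\sigma_i^2)^{-1/2}.
\]
Multiply by \(\exp(-\|e\|^2)\), and integrate over \(e\) and the compact set. By \eqref{eq:schr}, the left-hand side stays bounded as \(\epsilon\to0\). Monotone convergence shows that \(\prod_i\sigma_i^{-1}=(\theta\overline\theta)^{-1/2}\) is locally integrable, which proves the theorem.

It remains to prove \eqref{eq:claim}. Let \(R\) be the local ring of a prime divisor in \(\overline Z\setminus Z\), with uniformizer \(\pi\). Let \(T\) be the free \(R\)-module of \(\bC\)-derivations \(\xi\) of \(R\) with \(\xi\pi\in\pi R\). The valuation \(a\) of \(\Omega\) evaluated on a basis of \(T\) equals \(\operatorname{ord}(\Omega)+1\). We have to show that \(a>0\).

\subsubsection{Models}
On the regular surface \(X_R\), we have bundles \(U,W\) and a map \(s\colon U\to W[1/\pi]\). The form \(\beta(s)\) is regular, but \(s\) is not, since the divisor lies outside \(Z\). Let \(X_0\) be the special fibre and \(\cO\) the local ring at its generic point \(\eta\).

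A \emph{model} of a bundle on the generic fibre is an extension to a vector bundle on \(X_R\). Reflexive sheaves on \(X_R\) are locally free, so models correspond bijectively to \(\cO\)-lattices. Intersections of models are models. The sum of two models has finite colength in a model, which we denote by \(E\vee E'\).

For \(R\)-flat coherent sheaves with the same generic fibre, put
\[
\chi(E:E')=\chi(E/E\cap E')-\chi(E'/E\cap E'),
\]
computed with lengths over \(R\). This is the relative index of the lattices \(\mathcal D(E)\) and \(\mathcal D(E')\). For models \(E,E'\) and a bundle \(B\) on \(X_R\), Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
\begin{split}
\chi(E^*\otimes K:E'^*\otimes K)&=\chi(E:E'),\\
\chi(E\otimes B:E'\otimes B)&=\operatorname{rk}(B)\,\chi(E:E')+\deg(B)\,[E_\eta:E'_\eta].
\end{split}
\end{equation}

\subsubsection{A model adapted to \(s\)}\label{sec:langton}
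We claim that, after adjoining \(\sqrt\pi\), there is a symplectic model \(W'\supseteq s(U)\) such that
\begin{equation}\label{eq:surj}
s\colon H^1(\End U)\longrightarrow H^1(U^*\otimes W')\text{ is surjective.}
\end{equation}
The construction is a variant of Langton's semistable reduction \cite{Lan75}.

Write \(E^\vee\) for the symplectic dual of a model \(E\) of \(W[1/\pi]\), and put \(h(E)=\chi(E:W)\). Then
\begin{equation}\label{eq:super}
h(\pi E)=h(E^\vee)=h(E),\qquad h(E\cap E')+h(E\vee E')\geqslant h(E)+h(E').
\end{equation}
The generic member of \(\mathcal B'\) has no cohomology, as one sees from sums of general line bundles of degree \(g-1\). Therefore, \(h(E)\leqslant\operatorname{length}H^1(W)\).

Call \(E\) \emph{admissible} if \(s(U)\subseteq E\cap E^\vee\). Since \(\beta(s)\) is regular, the model generated by \(s(U)\) and \(\pi^kW\) is admissible for large \(k\). By \eqref{eq:super}, the admissible models maximizing \(h\) are closed under duals and intersections. Among those satisfying \(E\subseteq E^\vee\), choose one that is maximal for inclusion.

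Let \(r\geqslant0\) be minimal with \(\pi^rE^\vee\subseteq E\), and suppose \(r\geqslant2\). The models \(E\vee\pi^{r-1}E^\vee\) and \(\pi^{1-r}E\cap E^\vee\) lie between \(E\) and \(E^\vee\), so they are admissible. By \eqref{eq:super}, both maximize \(h\). The first is contained in its dual and is larger than \(E\), which is a contradiction. Thus, \(\pi E^\vee\subseteq E\).

Over \(R[\sqrt\pi]\), the model \(W'=E\oplus\sqrt\pi E^\vee\) is self-dual. Its special fibre is the orthogonal sum of \(E/\pi E^\vee\) and \(E^\vee/E\), and the reduction \(s_0\) takes values in the first summand. Hence,
\[
s_0(U_0)^\perp=P\oplus E^\vee/E\quad\text{for a subbundle }P\subseteq E/\pi E^\vee.
\]
Every subbundle \(\Lambda\) of either summand satisfies \(\chi(\Lambda)\leqslant0\). Indeed, consider the preimage of \(\Lambda\) in \(E^\vee\) if \(\Lambda\subseteq E^\vee/E\), and the kernel of \(E\to\Lambda^*\otimes K\) if \(\Lambda\subseteq P\). In both cases, this is an admissible model on which \(h\) equals \(h(E)+\chi(\Lambda)\).

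By \eqref{eq:neg}, non-zero quotient bundles of \(U_0^*\) have positive Euler characteristic. Therefore, \(\Hom(U_0^*,s_0(U_0)^\perp)=0\). Taking adjoints, there is no non-zero \(u\colon W_0'\to U_0\otimes K\) with \(us_0=0\). Serre duality and Nakayama's lemma give \eqref{eq:surj}.

We replace \(R\) by \(R[\sqrt\pi]\), which doubles \(a\), and again write \(\pi\) for the uniformizer.

\subsubsection{Lifting derivations}
Put \(\fg=\mathfrak{sp}(W)\), \(\fg'=\mathfrak{sp}(W')\), and \(\fh=\fg\cap\fg'\). The trace form identifies \(\fh^*\) with \(\fg\vee\fg'\). Set
\[
Q=\fh^*/(\fg+\fg'),\qquad \ell=\operatorname{length}_RH^0(Q),\qquad d=[\fh^*_\eta:\fh_\eta].
\]
We have \(d>0\), since \(W'\) contains \(s(U)\) and \(W\) does not. The formulas \eqref{eq:RR} give \(\chi(\fh^*:\fh)=-(g-1)d\), so
\begin{equation}\label{eq:chi1}
\chi(\fg:\fh)+\chi(\fg':\fh)=-(g-1)d-\ell.
\end{equation}
Furthermore, \eqref{eq:level} and \eqref{eq:RR} give
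\begin{equation}\label{eq:chi2}
\chi(U^*\otimes W':U^*\otimes W)=(n+1)\chi(W':W)=\tfrac12\chi(\fg':\fg).
\end{equation}

The elements of \(T\) act on \(X_R\). By the Cartan decomposition, \(W_\eta\) has a symplectic basis in which \(W'_\eta\) is diagonal. Let \(\nabla^*\) be the connection along \(T\) that annihilates this basis. It preserves every diagonal lattice, because \(T\pi\subseteq\pi R\).

Let \(\nabla\) and \(\nabla'\) be local symplectic connections along \(T\) on \(W\) and \(W'\). Comparing both with \(\nabla^*\) shows that \(\nabla_\xi-\nabla'_\xi\) is a section of \(\fh^*\). Its class defines an \(R\)-linear map \(o\colon T\to H^0(Q)\). The kernel \(T'\) consists of the derivations which locally lift to symplectic operators preserving both models.

\subsubsection{Lemma}\label{lem:iso}
\emph{The length of \(T/T'\) is at most \(\ell/2\).}

\subsubsection{Proof of Lemma \ref{lem:iso}}
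Let \(S\) be the local ring of \(X_R\) at a closed point \(z\). Then \(\mathcal I=\cO[1/\pi]/(\cO+S[1/\pi])\) is its top local cohomology, which is the injective hull of its residue field. We construct a non-degenerate pairing \(Q_z\times Q_z\to\mathcal I\) for which \(o(T)\) is isotropic. The lemma then follows from Matlis duality by summing over \(z\).

For \(c_1,c_2\in\fh_z^*\), write \(c_i=y_i-y_i'\) with \(y_i\in\fg_\eta\) and \(y_i'\in\fg'_\eta\). Define
\[
(c_1,c_2)=\tr(y_1'c_2)=\tr(y_1'y_2)\in\mathcal I.
\]
This is independent of the decompositions and vanishes if \(c_1\in\fg_z+\fg_z'\). Expanding \(\tr(c_1c_2)\in S[1/\pi]\) shows that it is skew-symmetric.

Suppose that \(c_1\) lies in the radical. Since \(\fh_z\) is free, \(y_1'\in\fh_\eta+\fh_z[1/\pi]\). We may then choose the decomposition with \(y_1,y_1'\) regular away from \(X_0\), so \(c_1\in\fg_z+\fg_z'\). Thus, the pairing on \(Q_z\) is non-degenerate.

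For \(R\)-linear maps \(y,y'\colon T\to\End W_\eta[1/\pi]\) and fixed \(\xi_1,\xi_2\in T\), put
\[
\{y,y'\}=\tr(y(\xi_1)y'(\xi_2))-\tr(y(\xi_2)y'(\xi_1)).
\]
This expression is alternating, and \(\{\nabla-\nabla^*,\nabla'-\nabla^*\}=-2(o(\xi_1),o(\xi_2))\) in \(\mathcal I\).

Join \(W\) to \(W'\) by a chain of diagonal models, not necessarily self-dual, in which neighbours satisfy \(\pi E\subseteq E'\subseteq E\) in some order. Each \(E/E'\) is a vector bundle on \(X_0\). Hence \(E_z\) has a basis in which \(E'_z\) is diagonal, and some connection near \(z\) preserves both. We obtain connections \(\nabla=\nabla^0,\dots,\nabla^k=\nabla'\) on \(W_z[1/\pi]\) such that consecutive ones preserve a common diagonal model.

Put \(u_i=\nabla^i-\nabla^*\). Then \(\{u_i,u_{i+1}\}\in\cO\), and \(u_i-u_0\) takes values in \(\End W_z[1/\pi]\). Consequently,
\[
\{u_0,u_k\}=\sum_i\{u_i,u_{i+1}\}-\sum_i\{u_i-u_0,u_{i+1}-u_0\}\in\cO+S[1/\pi].
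\]
This proves the isotropy. \qed

\subsubsection{Conclusion of the proof}
Consider the complex in degrees \(0\) and \(1\)
\[
C=\big[(\End U)(-D)\oplus\fh\longrightarrow(U^*\otimes W')\oplus\fg|_D\big],\qquad(u,y)\longmapsto(ys-su,\,y|_D).
\]
After inverting \(\pi\), this is the deformation complex of the framed triple \((U,W,s)\). Hence \(\mathbb H^1(C)[1/\pi]=T[1/\pi]\) and \(\mathbb H^0(C)=0\). By \eqref{eq:surj}, we also have \(\mathbb H^2(C)=0\).

Let \(T_C\) be the image of \(\mathbb H^1(C)\) in \(T[1/\pi]\). It contains \(T'\). Indeed, for \(\xi\in T'\), choose local lifts to \(U\) preserving its framing, and local symplectic lifts preserving \(W\) and \(W'\). Their differences, together with the derivatives of \(s\) and of the framing of \(W\), form a \v Cech cocycle of \(C\) representing \(\xi\).

The lattice in \(\det T[1/\pi]\) dual to \(\Omega\) is
\[
\mathcal D(U^*\otimes W)\otimes\mathcal D((\End U)(-D))^{-1}\otimes\mathcal D(\fg(-D))^{-1}.
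\]
The determinant of \(\mathbb H^1(C)\) exceeds it by the index \(\chi(U^*\otimes W':U^*\otimes W)+\chi(\fg:\fh)\). Passing to \(T_C\) lowers this index by the length of the torsion of \(\mathbb H^1(C)\). Using \eqref{eq:chi2}, \eqref{eq:chi1}, and Lemma \ref{lem:iso}, we obtain
\begin{align*}
a&\geqslant-\tfrac12\chi(\fg':\fg)-\chi(\fg:\fh)-\operatorname{length}(T/T')\\
&\geqslant\tfrac12\big((g-1)d+\ell\big)-\tfrac12\ell=\tfrac12(g-1)d>0.
\end{align*}
This proves \eqref{eq:claim} and the theorem. \qed

\section{Hecke equivariance}\label{sec:hecke}

\subsection{Modifications and the Szeg\H o kernel}
\subsubsection{Generating coweights}\label{sec:gen}
The dominant coweights of \(SO_{2n+2}\) are generated by
\[
\lambda_j=(1^j,0^{n+1-j})\quad(1\leqslant j\leqslant n)\qquad\text{and}\qquad\lambda_\pm=(1^n,\pm1).
\]
Those of \(Sp_{2n}\) are generated by the \(\lambda_j'\), and \(\lambda_\pm'=\lambda_n'\). We put \(j=n+1\) for \(\lambda_\pm\).

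Fix \((x,t)\) and a generically split \(V\). Trivialize \(V\) and \(W\) on the formal disc at \(x\), and trivialize \(K\) by \(dt\). A modification of \(V\) of type \(\lambda_j\) or \(\lambda_\pm\) is given by an isotropic subspace \(I\subseteq V_x\) of dimension \(j\) and a skew-symmetric map \(b\colon I\to V_x/I^\perp=I^*\):
\[
V'=\{v\in V\mid v(x)\in I^\perp\}+\{t^{-1}v+bv\mid v\in I\}.
\]
The sign in \(\lambda_\pm\) selects the family of \(I\). Modifications of \(W\) of type \(\lambda_j'\) have the same description with \(I\subseteq W_x\) and \(b\) symmetric.

Let \(\lambda\) be a generator for either group, and let \(M'\) be the resulting modification of \(M=V\otimes W\). Write \(P_I\subseteq M_x\) for \(I\otimes W_x\) or \(V_x\otimes I\) respectively. In both cases, \(b\) defines a quadratic form \(\langle p,bp\rangle\) on \(P_I\).

For \(SO_{2n+2}\), the Grassmannian of the subspaces \(I\) has canonical bundle \((\det I)^{2n+1-j}\), and the parameter \(b\) contributes \((\det I)^{j-1}\). For \(Sp_{2n}\), the exponents are \(2n+1-j\) and \(j+1\). In both cases, we obtain an isomorphism, independent of the trivializations of \(V\) and \(W\),
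\begin{equation}\label{eq:can}
\omega_{\Gr^\lambda}\cong\det P_I.
\end{equation}

\subsubsection{The Szeg\H o kernel}
Assume \(H^0(M)=0\). The sections of \(M\) on the punctured disc are then the direct sum of the sections on the disc and those on \(X\setminus x\). The associated projection is represented by the Szeg\H o kernel; see \cite{BB03}, and \cite{Fel98,Abe24} for the analogous description of dynamical \(r\)-matrices.

We need one of its coefficients. For \(p\in M_x\), there is a unique section
\[
\sigma_p=t^{-1}p+\mathsf Sp+O(t)\in H^0(M(x)).
\]
The residue theorem applied to \(\langle\sigma_p,\sigma_{p'}\rangle\) shows that \(\langle p,\mathsf Sp'\rangle\) is symmetric.

\subsubsection{Lemma}\label{lem:szego}
\emph{Let \(q_{I,b}(p)=\langle p,\mathsf Sp-bp\rangle\) for \(p\in P_I\). This form is non-degenerate if and only if \(H^0(M')=0\). In this case,
\[
\Theta(M')=\Theta(M)\,\mathcal G(q_{I,b})
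\]
under the canonical isomorphism \(\mathcal D(M')\cong\mathcal D(M)\otimes(\det P_I)^2\).}

\subsubsection{Proof of Lemma \ref{lem:szego}}
The cohomology of \(M'\) is computed by \(H^0(M+M')\to(M+M')/M'\). The source is \(\{\sigma_p\mid p\in P_I\}\), the target is \(P_I^*\), and the map is \(\mathsf S-b\). This gives the first assertion and \(|\theta(M')|=|\theta(M)|\,|\det q_{I,b}|\).

In Section \ref{sec:witt}, take \(M^+=M(kx)\) with \(k\) large, and let \(L'\) be the Lagrangian defined by \(M'\). A local Lagrangian decomposition of the unmodified tensor factor splits \(L,L',N\). If this factor is \(V\), we take \(U\) as one summand. Hence \(\tau(L,L',N)=0\), and the cocycle identity gives
\[
\tau(\Gamma,L',N)=\tau(\Gamma,L,N)-\tau(\Gamma,L,L').
\]
Modulo \(L\cap L'\), the triples defining the last index are \((\sigma_p,\,bp-\mathsf Sp,\,-t^{-1}p-bp)\). The form on them is \(-q_{I,b}(p)\). The lemma now follows from \eqref{eq:gauss}. \qed

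\subsection{Two measures on the fibre}
For a locally constant, compactly supported function \(\Phi\) on \(M_x\), define
\begin{equation}\label{eq:J}
J_\lambda(\Phi)=\int_{(I,b)\in\Gr^\lambda(F)}\int_{P_I}\Phi(p)\,\psi(-\langle p,bp\rangle/2)\,dp.
\end{equation}
The inner integral is a density on \(\Gr^\lambda(F)\) by \eqref{eq:can}.

\subsubsection{Proposition}\label{prop:J}
\emph{The outer integral in \eqref{eq:J} converges absolutely. For every generator \(\lambda\) of \(SO_{2n+2}\), the functional \(J_\lambda\) is a positive multiple of \(J_{\lambda'}\).}

\subsubsection{Proof of Proposition \ref{prop:J}}
Let \(q\) be the cardinality of the residue field of \(F\). Let \(e_1\geqslant\dots\geqslant e_j\geqslant0\) be the pole orders of the elementary divisors of \(b\). The subspaces \(I\) vary in a compact set, so the following estimates are uniform in \(I\).

In the symmetric case, the estimate following \eqref{eq:gauss} bounds the inner integral by a multiple of \(\prod_iq^{-(n+1)e_i}\). Gaussian elimination bounds the volume of the corresponding set of \(b\) by a multiple of \(\prod_iq^{(j-i+1)e_i}\). The sum over all \((e_i)\) converges since \(j\leqslant n\).

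In the skew-symmetric case, the \(e_i\) occur in pairs. The two bounds are \(\prod_iq^{-2ne_{2i}}\) and \(\prod_iq^{(2j-4i+1)e_{2i}}\). The sum converges since \(j\leqslant n+1\).

Now integrate over a large lattice of parameters \(b\) first. For \(p\in P_I\), let \(m(p)\) in \(\Lambda^2I\) or \(\operatorname{Sym}^2I\) be the contraction of \(p\otimes p\) with the form on the unmodified factor. The integral over \(b\) is a positive multiple of the indicator function of a small neighbourhood of \(m=0\). Hence \(J_\lambda\) is a positive Radon measure, and it is invariant under \(SO(V_x)\times Sp(W_x)\).

Let \(O_i\) be the set of tensors of rank \(i\) whose supports in \(V_x\) and \(W_x\) are both isotropic. For \(0\leqslant i\leqslant n\), this is a single orbit by Witt's theorem. The measure \(J_\lambda\) is supported on the union of the \(O_i\) with \(i\leqslant k\coloneqq\min(j,n)\). Its restriction to \(O_k\) is non-zero, because \(m\) is a submersion at tensors of rank \(k\).

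Under scaling of \(p\), the measure \(J_\lambda\) is homogeneous of degree
\[
2nj-j(j-1)\quad\text{or}\quad(2n+2)j-j(j+1)
\]
respectively. Both numbers equal \(d_j=j(2n+1-j)\), and \(d_0<\dots<d_n=d_{n+1}\).

An invariant Radon measure on \(O_i\) is unique up to a scalar. It is therefore homogeneous of degree \(d_i\), as \(J_{\lambda_i'}\) shows for \(i>0\). It follows that \(J_\lambda\) vanishes on \(O_i\) for \(i<k\). Thus, \(J_\lambda\) and \(J_{\lambda'}\) are non-zero invariant measures on the same orbit. \qed

\subsection{Theorem (Hecke equivariance of \(\Theta\))}\label{thm:hecke}
\emph{For every dominant coweight \(\lambda\) of \(SO_{2n+2}\), there is a constant \(c_\lambda>0\) such that
\[
H_\lambda(x)\,\Theta=c_\lambda\,H'_{\lambda'}(x)\,\Theta
\]
as locally integrable half-densities on \(\mathcal B\times\mathcal B'\), for every \(x\in X(F)\) and every local coordinate at \(x\).}

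\subsection{Proof of Theorem \ref{thm:hecke}}
The operators of the two groups commute, and \(H_\lambda H_\mu=H_{\lambda+\mu}\). It therefore suffices to treat generators. Both sides vanish unless \(V\) is generically split.

\subsubsection{Comparison of normalizations}\label{sec:const}
Let \(\lambda\) be a generator for either group. Up to torsion, we have two isomorphisms \(\mathcal D(M')\otimes\mathcal D(M)^{-1}\cong\omega_{\Gr^\lambda}^2\). One comes from \eqref{eq:level} and Section \ref{sec:heckedef}, and the other from Lemma \ref{lem:szego} and \eqref{eq:can}. A power of their ratio is an invertible function of \((V,W,I,b)\) and of a finite jet of \((x,t)\).

Invertible functions are constant on \(\Gr^\lambda\) and on each component of \(\mathcal B\times\mathcal B'\). They are also constant on the bundle of jets of coordinates on \(X\), since \(\deg K\neq0\). The two normalizations of the Hecke integral thus differ by a constant \(\rho_\lambda^\epsilon>0\), where \(\epsilon\in\mathbb Z/2\) labels the component of \(V\).

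Let \(|\lambda|\in\mathbb Z/2\) be the shift of components caused by \(\lambda\). Modifications at distinct points commute, and the isomorphisms in Section \ref{sec:heckedef} and \eqref{eq:can} are local. Therefore,
\[
\rho_\lambda^\epsilon\,\rho_\mu^{\epsilon+|\lambda|}=\rho_\mu^\epsilon\,\rho_\lambda^{\epsilon+|\mu|}.
\]
Since \(|\lambda_1|=1\), we can rescale the absolute value of \eqref{eq:level} on one component so that \(\rho^0_{\lambda_1}=\rho^1_{\lambda_1}\). This fixes the normalization of \(\Theta\) up to an overall constant. Taking \(\mu=\lambda_1\), we see that \(\rho_\lambda\coloneqq\rho_\lambda^\epsilon\) is independent of \(\epsilon\) for every \(\lambda\).

\subsubsection{Evaluation of the integrals}
By Theorem \ref{thm:int} and Section \ref{sec:heckedef}, for almost all \((V,W)\) we have \(H^0(M)=0\), and the Hecke integrals of \(\Theta\) converge absolutely. Fix such a pair. The form \(q_{I,b}\) is non-degenerate for almost all \((I,b)\), so Lemma \ref{lem:szego} gives
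\[
(H_\lambda(x)\Theta)(V,W)=\rho_\lambda\,\Theta(V,W)\int_{\Gr^\lambda(F)}\mathcal G(q_{I,b}).
\]
Exhaust \(M_x\) by lattices, and let \(\Phi_k\) be the function \(\psi(\langle p,\mathsf Sp\rangle/2)\) cut off to the \(k\)-th lattice. For \(\Phi=\Phi_k\), the inner integral in \eqref{eq:J} tends to \(\mathcal G(q_{I,b})\) and is bounded by \(|\mathcal G(q_{I,b})|\). Dominated convergence yields
\[
(H_\lambda(x)\Theta)(V,W)=\rho_\lambda\,\Theta(V,W)\lim_kJ_\lambda(\Phi_k).
\]
The same formula holds for \(H'_{\lambda'}(x)\), with the same functions \(\Phi_k\). Proposition \ref{prop:J} concludes the proof. Its constant is independent of \(x\), since \(V_x\) and \(W_x\) are the standard split spaces. \qed

\section{The theta lift}\label{sec:lift}

\subsection{The lift and its periods}
Let \(f\in\mathcal S(\mathcal B')\) be represented on a chart \(Y'\). By Theorem \ref{thm:int},
\[
\vartheta(f)(V)=\int_{Y'(F)}\Theta(V,W)f(W)
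\]
is a locally integrable half-density on \(\mathcal B\). We define \(\vartheta^t\) on \(\mathcal S(\mathcal B)\) in the same way.

Let \(U\) satisfy \eqref{eq:neg} with respect to \(Y'\). We denote by \(\nu_{U,f}\) the push-forward of the measure \(f(W)\,ds\) along
\[
\{(W,s)\mid W\in Y'(F),\ s\in\Hom(U,W)\}\xrightarrow{\ \beta\ }H^0(\Lambda^2U^*\otimes K).
\]
Here, \(f(W)\,ds\) is normalized by \eqref{eq:level} and \(\mathcal D(M)\cong(\det A)^2\). This determines it up to a positive factor depending only on \(U\).

\subsection{Theorem (Non-vanishing)}\label{thm:lift}
\begin{enumerate}
\item \emph{The measure \(\nu_{U,f}\) is locally finite for almost all \(U\). The lift \(\vartheta(f)\) is zero if and only if \(\nu_{U,f}=0\) for almost all \(U\) satisfying \eqref{eq:neg}.}
\item \emph{If \(f\) has a non-zero non-negative representative, then \(\vartheta(f)\neq0\).}
\item \emph{The map \(\vartheta\) has infinite rank.}
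\end{enumerate}

\subsection{Proof of Theorem \ref{thm:lift}}
On a Schr\"odinger chart, let \(\varphi\) be a test function of \(e\). For almost all \(U\), dominated convergence in \eqref{eq:gauss} and \eqref{eq:schr} gives
\[
\int\vartheta(f)(U,e)\,\varphi(e)\,de=\lim_{A_0}\int_{Y'(F)}\int_{A_0}f(W)\,\widehat\varphi(\beta(s))\,ds.
\]
Apply this to \(|f|\) and to indicator functions \(\varphi\) of lattices. Monotone convergence shows that \(\nu_{U,|f|}\) is locally finite. The formula then says that \(\vartheta(f)(U,\cdot)\) is the Fourier transform of \(\nu_{U,f}\). This proves (1). Part (2) follows, because the push-forward of a non-zero positive measure is non-zero.

For (3), let \(V_0\) be the trivial split bundle. Let \(W_0=(\mathcal L\oplus K\mathcal L^{-1})^{\oplus n}\), where \(\mathcal L=\cO_X((g-1)x)\). Then \(\theta(V_0,W_0)=0\), so \(\Theta\) is unbounded near \((V_0,W_0)\). On the other hand, neither \(\theta(V_0,\cdot)\) nor \(\theta(\cdot,W_0)\) vanishes identically on the relevant component, as sums of general line bundles show.

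Suppose that \(\vartheta\) has finite rank. Then \(\Theta\) has a finite rank \(r\) on a product of chart neighbourhoods of \(V_0\) and \(W_0\). Since \(\Theta\) is locally constant where \(\theta\neq0\), we can choose points \(V_i,W_j\) for \(1\leqslant i,j\leqslant r\) such that \((\Theta(V_i,W_j))\) is invertible and \(\theta(V_i,W_0)\neq0\neq\theta(V_0,W_j)\). If \((\kappa_{ji})\) is the inverse matrix, then almost everywhere
\[
\Theta(V,W)=\sum_{i,j}\Theta(V,W_j)\,\kappa_{ji}\,\Theta(V_i,W).
\]
The right-hand side is bounded near \((V_0,W_0)\), which is a contradiction. \qed

\subsection{Corollary (Transfer of eigenvalues)}\label{cor}
\emph{For all \(f\in\mathcal S(\mathcal B')\), all dominant \(\lambda\), and all \(x\in X(F)\), we have
\[
H_\lambda(x)\,\vartheta(f)=c_\lambda\,\vartheta(H'_{\lambda'}(x)f).
\]
In particular, if \(f\) is a Hecke eigenvector with eigenvalues \(\alpha_\mu(x)\) and \(\vartheta(f)\neq0\), then \(\vartheta(f)\) is a Hecke eigenvector with eigenvalues \(c_\lambda\alpha_{\lambda'}(x)\). Conversely, if \(\varphi\in\mathcal S(\mathcal B)\) is a Hecke eigenvector and \(\vartheta^t(\varphi)\neq0\), then \(\vartheta^t(\varphi)\) is a Hecke eigenvector. If \(\alpha_\mu(x)\) are its eigenvalues, then \(H_{-w_0\lambda}(x)\) acts on \(\varphi\) by \(c_\lambda\alpha_{\lambda'}(x)\).}

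This follows by pairing Theorem \ref{thm:hecke} with \(f\) or \(\varphi\), since \(-w_0\) is the identity for \(Sp_{2n}\).

\appendix
\section{Notation}\label{app}
\begin{itemize}
\item \(F\) is a \(p\)-adic field, and \(X\) is a curve of genus \(g>1\) with canonical bundle \(K\).
\item \(\mathcal B\) and \(\mathcal B'\) are the stacks of special orthogonal bundles \(V\) of rank \(2n+2\) and of \(K\)-symplectic bundles \(W\) of rank \(2n\). We write \(M=V\otimes W\).
\item \(\mathcal D\) is the determinant of cohomology, and \(\theta\) is the canonical section of its inverse.
\item \(\gamma\), \(\mathcal G\), and \(\tau\) are the Weil index, the Gauss integral, and the Maslov index.
\item \(U\subseteq V\) is a Lagrangian subbundle, \(A=\Hom(U,W)\), and \(\beta(s)\) is the form induced on \(U\) by \(s\in A\).
\item \(\chi(E:E')\) is the relative Euler characteristic of two models, and \(E\vee E'\) is the smallest model containing both.
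\item \(\lambda'\) is obtained from \(\lambda\) by deleting the last entry.
\end{itemize}

\end{document}
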